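\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\vare}{\varepsilon}
\newcommand{\wn}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\kk}{\mathsf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

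\begin{document}

\title[Sharp averaging rates for multiscale SPDEs]{Sharp strong and weak rates in the averaging principle for multiscale SPDEs driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rates of averaging for slow-fast stochastic partial differential equations with cylindrical $\alpha$-stable noise, $\alpha\in(1,2)$. The noise is only required to make the equations well posed. For a bounded slow drift, Sun and Xie obtained every weak order below $1$ and left the order $1$ open. We show that order $1$ is false under their hypotheses: the weak error is $o(\vare\log\log(1/\vare))$, and this cannot be improved. Order $1$ does hold if the slow noise takes values in the state space and the slow initial value has an iterated logarithm of regularity, and both conditions are sharp. For an unbounded drift the optimal weak order drops to $\alpha-1$. We also obtain the optimal strong rate, with the supremum in time inside the expectation. No third derivatives of the coefficients are needed.
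\end{abstract}

\maketitle

\section{Introduction}

In chemical kinetics, climate modelling and many other fields, the quantities of interest evolve slowly while being driven by variables that relax very quickly. The averaging principle replaces the fast variables by their equilibrium and yields a closed equation for the slow ones. The size of the resulting error governs the accuracy of the reduced model and of the numerical schemes built on it.

For stochastic differential equations the theory goes back to Khasminskii \cite{K}, and for stochastic partial differential equations (SPDEs) to Cerrai and Freidlin \cite{C,CF}. Rates for SPDEs with Wiener noise can be found in \cite{B1,B2,GSX,RXY}. In particular, Br\'ehier \cite{B2} reached the weak order $1$ for regular noise and data when the fast process does not depend on the slow one.

This paper concerns the following system in a Hilbert space $H$:
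\begin{equation}\label{main}
\left\{\begin{aligned}
dX^\vare_t&=[AX^\vare_t+B(X^\vare_t,Y^\vare_t)]dt+dL_t,&X^\vare_0&=x,\\
dY^\vare_t&=\vare^{-1}[AY^\vare_t+F(X^\vare_t,Y^\vare_t)]dt+\vare^{-1/\alpha}dZ_t,&Y^\vare_0&=y.
\end{aligned}\right.
\end{equation}
Here $Ae_k=-\lambda_ke_k$, and $L=\sum_k\beta_kL^ke_k$ and $Z=\sum_k\gamma_kZ^ke_k$ are independent cylindrical $\alpha$-stable processes with $\alpha\in(1,2)$.

Bao, Yin and Yuan \cite{BYY} proved that $X^\vare$ converges to the averaged process $\bar X$ when $B$ is bounded. In finite dimensions, Sun, Xie and Xie \cite{SXX} found the strong order $1-1/\alpha$ and, for a bounded drift, the weak order $1$. The work closest to ours is that of Sun and Xie \cite{SX}. They assume bounds on third derivatives of $B$ and $F$, together with
\begin{equation}\label{SXnoise}
\sum_k\beta_k^\alpha\lambda_k^{\alpha-1}<\infty,\qquad\sum_k\gamma_k^\alpha<\infty .
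\end{equation}
They prove the strong order $1-1/\alpha$ at fixed times for $x\in H^\eta$, $\eta>0$. For bounded $B$ and $x\in H$ they prove the weak order $1-r$ for every $r\in(0,1)$, and they point out that the expected order $1$ is not reached \cite[Theorems 2.4 and 2.6, Remark 2.7]{SX}. Later work treats nonautonomous SPDEs \cite{LSWX} and more general finite-dimensional systems \cite{YY,Yin}. To our knowledge, the weak rate for \eqref{main} has not been improved.

Our main purpose is to find this rate. For bounded $B$ we prove
\begin{equation}\label{intro}
|\EE\phi(X^\vare_t)-\EE\phi(\bar X_t)|\le C\Big[\vare+\sum_k\beta_k^\alpha(\vare\wedge\lambda_k^{-1})+\vare\sum_k\langle x,e_k\rangle^2\log\log\big(e^e+\lambda_k\wedge\vare^{-1}\big)\Big],
\end{equation}
and we show by examples that no term can be improved. Thus, under the hypotheses of \cite{SX}, the weak order $1$ holds for $x\in H^\eta$ but fails in general for $x\in H$. The exact condition on the noise for order $1$ is $\sum_k\beta_k^\alpha<\infty$. For unbounded $B$ the first term of \eqref{intro} must be replaced by $\vare^{\alpha-1}$, and we also treat intermediate growth. The growth threshold $\alpha/2$ that appears there corresponds to the one found by Zhao, Liu and Wang \cite{ZLW} for the fluctuations of a one-dimensional model.

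Our second result is the optimal strong estimate
\[
\Big(\EE\sup_{t\le T}|X^\vare_t-\bar X_t|^p\Big)^{1/p}\le C\Big[\vare^{1-1/\alpha}+\sum_k\beta_k^\alpha(\vare\wedge\lambda_k^{-1})\Big],\qquad 1\le p<\alpha .
\]
Compared with \cite{SX}, both estimates hold for all $x,y\in H$, use only second differences of the coefficients, and replace \eqref{SXnoise} by $\sum_k(\beta_k^\alpha+\gamma_k^\alpha)/\lambda_k<\infty$.

The proofs in \cite{SX} apply It\^o's formula to the solution of a Poisson equation, which requires a bound on $AX^\vare$. We instead condition on $L$ and feed $\bar X$ into the fast equation. The error then splits into a centred fluctuation and a bias. The fluctuation is handled by martingale projections, in the manner of Gordin \cite{Go} and Wu \cite{Wu}. To leading order, the bias is $\vare$ times an average of Riemann sums of an almost additive function along $\bar X$. We estimate these sums by the bisection argument behind Young's integral and the sewing lemma \cite{FP,Gu,Young}; sewing was used for a different averaging problem by Hairer and Li \cite{HL}. In general the path $e^{tA}x$ has only finite $2$-variation, which is the critical case of Young's theory. As in the Rademacher--Menshov inequality, one loses the logarithm of the number of relevant time scales. There are about $\log(1/\vare)$ of them, which explains the iterated logarithm.

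Section 2 states the assumptions and results. Section 3 analyses the fast equation and the bias. Sections 4 and 5 prove the strong and weak estimates, and Section 6 proves their optimality. The appendix contains inequalities for heavy-tailed variables and estimates for the increments of $\bar X$.

The letters $C,c$ denote positive constants whose values may vary. They may depend on $T$, on the data in the assumptions, on $\phi$, and on an upper bound for $|x|+|y|$. They never depend on $\vare\in(0,1]$.

\section{Notations and main results}

\subsection{Notations and assumptions}

Let $\{e_k\}_{k\ge1}$ be an orthonormal basis of $H$ with $Ae_k=-\lambda_ke_k$ and $0<\lambda_k\uparrow\infty$. We write $x_k=\langle x,e_k\rangle$, and $H^s$ is the space with norm $\|x\|_s=(\sum_k\lambda_k^sx_k^2)^{1/2}$. The same notation is used on $H\times H$, and $\|\cdot\|$ is the operator norm. By the spectral theorem,
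\begin{equation}\label{sg}
\|e^{tA}x\|_s\le C_st^{-s/2}e^{-\lambda_1t/2}|x|\quad(s\ge0),\qquad \|e^{rA}-e^{tA}\|\le\frac{t-r}{t}\quad(0\le r<t).
\end{equation}
The class $C^n_b(H)$ consists of the $C^n$ functions whose derivatives of orders $1,\dots,n$ are bounded.

The real L\'evy processes $L^k,Z^k$ are independent, each with characteristic function $e^{-t|\cdot|^\alpha}$, and $\beta_k,\gamma_k\ge0$. We write $\EE^Z$ for conditional expectation given $L$.

For a random variable $U$ in a Hilbert space and $q>1$, put
\[
\wn{U}_q=\sup_{a>0}a\,\PP(|U|>a)^{1/q},\qquad\wn U=\wn U_\alpha .
\]
This weak $L^q$ quasi-norm is equivalent to the norm $\sup_E\PP(E)^{1/q-1}\EE(|U|1_E)$. Hence Minkowski's inequality for sums and integrals holds for it, up to a constant depending only on $q$. It controls the $L^p$ norms for $p<q$, and $\wn{\max_i|U_i|}^\alpha\le\sum_i\wn{U_i}^\alpha$.

For numbers or vectors $u,v$, set
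\[
\psi(u)=|u|\wedge|u|^2,\qquad Q(u,v)=|u|\,(|v|\wedge1).
\]
The function $Q$ is subadditive in each argument. The function $\psi$ is Lipschitz, is comparable to the convex function $\sqrt{1+|u|^2}-1$, and satisfies $\psi(au)\le(a+a^2)\psi(u)$ for $a\ge0$. Therefore, for a measure $m$ of finite mass $|m|$,
\begin{equation}\label{jensen}
\psi\Big(\int f\,dm\Big)\le C(1+|m|)\int\psi(f)\,dm .
\end{equation}

We use the following assumptions.

\smallskip\noindent\textbf{A1.} \emph{The maps $B,F:H\times H\to H$ are Lipschitz, and $|F(x,y)-F(x,y')|\le L_F|y-y'|$.}

\smallskip\noindent\textbf{A2.} \emph{$c_0:=\lambda_1-L_F>0$ and $\sum_k(\beta_k^\alpha+\gamma_k^\alpha)/\lambda_k<\infty$.}

\smallskip\noindent\textbf{A3.} \emph{Each $G\in\{B,F\}$ is G\^ateaux differentiable, and for some $\kappa\in(0,2)$,}
\[
|G(z+u+v)-G(z+u)-G(z+v)+G(z)|\le C|u|\,\|v\|_\kappa,\qquad z,u\in H\times H,\ v\in H^\kappa\times H^\kappa .
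\]

\begin{remark}
The summability in A2 is the condition for the stochastic convolutions to take values in $H$; see \cite{PZ}. They then have measurable versions with locally integrable paths, so \eqref{main} has a unique mild solution, obtained path by path by a fixed point argument.

Assumption A3 follows by integration from the bounds on second derivatives in \cite[Assumption A3]{SX}. For the Dirichlet Laplacian on $(0,1)^d$, $d\le3$, it holds with $\kappa\in(d/2,2)$ for Nemytskii operators of $C^2$ functions with bounded first and second derivatives.
\end{remark}

\subsection{Main results}

The frozen equation $dY_t=[AY_t+F(x,Y_t)]dt+dZ_t$ has a unique invariant measure $\mu^x$, and $\bar B(x)=\int B(x,y)\mu^x(dy)$ is Lipschitz; see Section 3.1. The averaged equation is
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]dt+dL_t,\qquad\bar X_0=x .
\end{equation}
Let $\LL(\lambda)=\log\log(e^e+\lambda)$. For $h>0$ define
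\[
\rho(h)=h+\sum_k\beta_k^\alpha(h\wedge\lambda_k^{-1}),\qquad \Lambda_h(x)=\sum_kx_k^2\,\LL(\lambda_k\wedge h^{-1}).
\]
The function $\rho$ is concave and increasing, with $\rho(0+)=0$. By concavity of $\rho$ and $\LL$,
\begin{equation}\label{scal}
\rho(rh)\le(1+r)\rho(h),\qquad r\Lambda_{rh}(x)\le(1+r)\Lambda_h(x),\qquad r>0 .
\end{equation}

\begin{theorem}[\textbf{Strong convergence rate}]\label{strong}
Under A1--A3, for all $x,y\in H$, $T>0$ and $\vare\in(0,1]$,
\begin{equation}\label{ST}
\wn{\sup_{t\le T}|X^\vare_t-\bar X_t|}\le C\big[\vare^{1-1/\alpha}+\rho(\vare)\big].
\end{equation}
In particular, the same rate holds in $L^p$ for $1\le p<\alpha$. Under A1 and A2 alone, \eqref{ST} holds with $\rho(\vare)^{1/\alpha}$ in place of $\rho(\vare)$.
\end{theorem}

\begin{remark}
The order is $1-1/\alpha$ whenever $\rho(\vare)=O(\vare^{1-1/\alpha})$. This covers $\lambda_k=k^2$ with $\beta_k=\gamma_k=1$, where $\rho(\vare)\asymp\vare^{1/2}$ and both conditions in \eqref{SXnoise} fail.
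\end{remark}

The weak rate depends on the growth of $B$ in $y$. Let $\theta\in(0,1]$ be such that
\begin{equation}\label{theta}
|B(x,y)-B(x,y')|\le C|y-y'|^\theta,\qquad x,y,y'\in H .
\end{equation}
By A1 this always holds with $\theta=1$. If $B$ is bounded, it holds with every $\theta$. Put
\[
\chi_\theta(\vare)=\begin{cases}\vare,&\theta<\alpha/2,\\ \vare\log(e/\vare),&\theta=\alpha/2,\\ \vare^{\alpha/\theta-1},&\theta>\alpha/2.\end{cases}
\]
A direct computation gives
\begin{equation}\label{chi}
\vare\chi_\theta(\vare)\asymp\int_\vare^\infty(a\wedge1)(\vare/a)^{\alpha/\theta}da .
\end{equation}

\begin{theorem}[\textbf{Weak convergence rate}]\label{weak}
Assume A1--A3 and \eqref{theta}. For all $\phi\in C^2_b(H)$, $x,y\in H$, $T>0$ and $\vare\in(0,1]$,
\[
\sup_{t\le T}\EE\big|\EE^Z\phi(X^\vare_t)-\phi(\bar X_t)\big|\le C\big[\chi_\theta(\vare)+\rho(\vare)+\vare\Lambda_\vare(x)\big].
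\]
Consequently the same bound holds for $\sup_{t\le T}|\EE\phi(X^\vare_t)-\EE\phi(\bar X_t)|$.
\end{theorem}

\begin{remark}\label{cons}
Suppose that $B$ is bounded and $\sum_k\beta_k^\alpha<\infty$, as is the case in \cite[Theorem 2.6]{SX}. If $\sum_kx_k^2\LL(\lambda_k)<\infty$, for instance if $x\in H^\eta$ with $\eta>0$, the weak error is $O(\vare)$. For every $x\in H$ it is $o(\vare\log\log(1/\vare))$, by dominated convergence.
\end{remark}

Call the pair $(B,F)$ \emph{regular} if it satisfies A1 with $L_F=0$ and A3, and if, for every $\kappa>0$ and $G\in\{B,F\}$, the following directional derivatives exist and satisfy
\[
|D^2G(z)(u,v)|\le C_\kappa|u|\|v\|_\kappa,\qquad|D^3G(z)(u,v,w)|\le C_\kappa|u|\|v\|_\kappa\|w\|_\kappa .
\]
Regular pairs meet all the smoothness hypotheses of \cite{SX}.

\begin{theorem}[\textbf{Optimality}]\label{opt}
Fix $A$, $T>0$ and noises with $\sum_k(\beta_k^\alpha+\gamma_k^\alpha)/\lambda_k<\infty$ and $\gamma_1>0$. Take $y=0$, and write $\operatorname{err}(\vare)=\EE\phi(X^\vare_T)-\EE\phi(\bar X_T)$.
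\begin{enumerate}
\item[(i)] For each $\theta\in(0,1]$ there are a regular pair satisfying \eqref{theta} and $\phi\in C^3_b(H)$ such that $\operatorname{err}(\vare)\ge c\chi_\theta(\vare)$ for $x=0$ and all small $\vare$.
\item[(ii)] There is a bounded regular pair such that $|\operatorname{err}(\vare)|\ge c\rho(\vare)$ for $\phi=\langle\cdot,e_1\rangle$, $x=0$ and all small $\vare$.
\item[(iii)] Suppose $\lambda_k=k^2$ and $\sum_k\beta_k^\alpha<\infty$. Let $w_1,w_2\ge1$ be nondecreasing functions with $w_1(\lambda)w_2(\lambda)=o(\log\log\lambda)$ as $\lambda\to\infty$. Then there are a bounded regular pair and $x\in H$ such that, for $\phi=\langle\cdot,e_1\rangle$,
\[
\sum_kw_1(\lambda_k)x_k^2<\infty\qquad\text{and}\qquad\limsup_{\vare\to0}\frac{\operatorname{err}(\vare)}{\vare\,w_2(1/\vare)}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) with $w_1=w_2=1$ disproves the weak order $1$ under the hypotheses of \cite[Theorem 2.6]{SX}. Taking only $w_2=1$, or only $w_1=1$, shows that neither iterated logarithm in Remark \ref{cons} can be replaced by a function of smaller order.

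By (ii), the condition $\sum_k\beta_k^\alpha<\infty$ is necessary for order $1$, and the term $\rho(\vare)$ in \eqref{ST} is necessary too. The other term of \eqref{ST} is attained by $B(x,y)=y_1e_1$, $F=0$, as in \cite[Example 2.2]{SXX}.

Optimality is meant over the class of coefficients, and particular systems may converge faster. The coefficients in (iii) are not Nemytskii operators. We do not decide whether the iterated logarithm occurs in that subclass.
\end{remark}

\section{The fast equation and the bias}

We write $\kk$ for a function of the form $\kk(r)=Cr^{-\kappa/2}e^{-cr}$, $r>0$, whose constants may change. If A3 is not assumed, take $\kappa=1$. The convolution of two such functions is bounded by a third, and so is $(1+r)\kk(r)$. Put $\kk_\vare(r)=\vare^{-1}\kk(r/\vare)1_{r>0}$.

Slow components are extended by the value $x$ to negative times, and $\delta_hf_s=f_s-f_{s-h}$. We also set $R_s=e^{sA}x$ for $s\ge0$ and $R_s=x$ for $s<0$.

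\subsection{The frozen equation}

\begin{lemma}\label{det}
Let $v$ be continuous and satisfy $v_t=e^{(t-r)A/\vare}v_r+\vare^{-1}\int_r^te^{(t-s)A/\vare}f_s\,ds$ for $t\ge r$. Suppose $|f_s|\le L_F|v_s|+a_s$ with $a\ge0$ locally integrable. Then
\begin{align*}
|v_t|&\le e^{-c_0(t-r)/\vare}|v_r|+\frac1\vare\int_r^te^{-c_0(t-s)/\vare}a_s\,ds,\\
\|v_t\|_\kappa&\le\kk\Big(\frac{t-r}\vare\Big)|v_r|+\int_r^t\kk_\vare(t-s)a_s\,ds .
\end{align*}
\end{lemma}

\begin{proof}
Gronwall's inequality for $e^{\lambda_1t/\vare}|v_t|$ gives the first bound. Inserting it into the equation and using \eqref{sg} gives the second.
\end{proof}

Extend $Z$ to negative times by an independent copy, and let $O_t=\vare^{-1/\alpha}\int_{-\infty}^te^{(t-s)A/\vare}dZ_s$. By Lemma \ref{basic}(a), $\wn{O_t}\le C$. For a locally integrable path $\bx:(-\infty,T]\to H$ that is constant near $-\infty$, define $\cY(\bx)$ by
\begin{equation}\label{Ydef}
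\cY_t(\bx)=O_t+\frac1\vare\int_{-\infty}^te^{(t-s)A/\vare}F(\bx_s,\cY_s(\bx))\,ds .
\end{equation}
For $\cY(\bx)-O$ this is a contraction in the norm $\sup_{t\le T}e^{c_0t/(2\vare)}|v_t|$, with constant $L_F/(\lambda_1-c_0/2)<1$. So, almost surely, it is uniquely solvable for all $\bx$ at once. The value $\cY_t(\bx)$ depends only on $\bx$ and the increments of $Z$ up to time $t$. Letting $r\to-\infty$ in Lemma \ref{det} gives
\begin{equation}\label{stab}
\|\cY_t(\bx)-\cY_t(\bx')\|_\kappa\le(\kk_\vare*|\bx-\bx'|)(t),\qquad|\cY_t(\bx)-O_t|\le\big(\kk_\vare*(1+|\bx|+|O|)\big)(t).
\end{equation}

For a constant path $w\in H$, the process $t\mapsto\cY_{\vare t}(w)$ is a stationary solution of the frozen equation with noise $\vare^{-1/\alpha}Z_{\vare t}$. By Lemma \ref{det} it attracts every other solution. Its one-time law is therefore the unique invariant measure $\mu^w$, and $\bar B(w)=\EE B(w,\cY_t(w))$ is Lipschitz by \eqref{stab}.

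The process $\bar X$ is a function of $L$ alone. We put $\hat Y=\cY(\bar X)$ and define the \emph{fluctuation} and the \emph{bias} by
\[
\xi_s=B(\bar X_s,\hat Y_s)-\EE^ZB(\bar X_s,\hat Y_s),\qquad b_s=\EE^ZB(\bar X_s,\hat Y_s)-\bar B(\bar X_s).
\]
By \eqref{stab} and Lemma \ref{incr}, $\wn{\hat Y_s}\le C$. Comparing $\bar X$ in \eqref{stab} with the constant path $\bar X_s$ gives
\begin{equation}\label{b1}
|b_s|\le\int_0^\infty\kk(r)|\delta_{\vare r}\bar X_s|\,dr .
\end{equation}

\subsection{The expansion of the bias}

In this subsection A3 is in force.

\begin{lemma}\label{taylor}
For $G\in\{B,F\}$,
\begin{gather}
|(DG(z)-DG(z'))v|\le C|z-z'|\,\|v\|_\kappa,\label{T1}\\
\|DG(z)-DG(z')\|\le C\|z-z'\|_\kappa,\label{T2}\\
|G(z+v)-G(z)-DG(z)v|\le C\psi(\|v\|_{\kappa/2}).\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds follow by differentiating A3 in $v$ and in $u$. For the third, let $v^j$ be the part of $v$ in the modes with $4^j\le\lambda_k/\lambda_1<4^{j+1}$, and put $c_j=2^{j\kappa/2}|v^j|$. Add the $v^j$ one at a time and use \eqref{T2}. The left side of \eqref{T3} is then at most
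\[
\sum_j\int_0^1\Big|\Big(DG\Big(z+\sum_{i<j}v^i+\tau v^j\Big)-DG(z)\Big)v^j\Big|d\tau\le C\sum_{i\le j}2^{-(j-i)\kappa/2}c_ic_j\le C\|v\|_{\kappa/2}^2 .
\]
It is also at most $C|v|$ by A1.
\end{proof}

For a measurable path $z_t$ in $H\times H$, let $U(s,u)$, $u\le s$, be the solution operator of $\vare\dot v=Av+D_yF(z_t)v$. Lemma \ref{det} gives
\begin{equation}\label{U1}
\|U(s,u)\|\le e^{-c_0(s-u)/\vare},\qquad\|U(s,u)v\|_\kappa\le\kk\Big(\frac{s-u}\vare\Big)|v| .
\end{equation}
If $U'$ corresponds to a second path $z'$, then
\begin{equation}\label{U2}
U(s,u)-U'(s,u)=\frac1\vare\int_u^sU'(s,t)\big(D_yF(z_t)-D_yF(z'_t)\big)U(t,u)\,dt .
\end{equation}

We call $K:H\times H\to H$ a \emph{germ} if
\begin{equation}\label{germ}
|K(w,w')|\le|w-w'|,\qquad|K(w,w'')-K(w,w')-K(w',w'')|\le Q(w'-w,w''-w').
\end{equation}
Applying \eqref{germ} to the triples $(w,v,w')$ and $(v,v',w')$ shows that
\begin{equation}\label{germlip}
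|K(w,w')-K(v,v')|\le2|w-v|+(1+|v-v'|)|w'-v'| .
\end{equation}

\begin{proposition}\label{expand}
There are deterministic germs $K_r$, $r>0$, such that for $s\in[0,T]$,
\[
\Big|b_s-\int_0^\infty\kk(r)K_r(\bar X_{s-\vare r},\bar X_s)\,dr\Big|\le\int_0^\infty\kk(r)\psi(\delta_{\vare r}\bar X_s)\,dr .
\]
\end{proposition}

\begin{proof}
For $p\in H$ write $\eta^p=\cY(p)$, and let $U^p$ be the solution operator along $(p,\eta^p_t)$. Define
\[
N_r(p;w,w')=\EE\Big[D_yB(p,\eta^p_s)U^p(s,s-\vare r)\big(F(w,\eta^p_{s-\vare r})-F(w',\eta^p_{s-\vare r})\big)\Big].
\]
By stationarity this does not depend on $s$.

\step1 Clearly $|N_r(p;w,w')|\le Ce^{-c_0r}|w-w'|$. By \eqref{stab}, $\|\eta^p_t-\eta^{p'}_t\|_\kappa\le C|p-p'|$. Then \eqref{T1}, \eqref{U1} and \eqref{U2} show that the operator $D_yB(p,\eta^p_s)U^p(s,s-\vare r)$ is Lipschitz in $p$ with constant $\kk(r)$. By A3, the last factor in $N_r$ is Lipschitz in $p$ with constant $C|w-w'|$. Hence
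\[
|N_r(p;w,w')-N_r(p';w,w')|\le\kk(r)\,Q(w'-w,p'-p).
\]
Define $K_r$ by $\kk(r)K_r(w,w')=N_r(w';w,w')$. Since $N_r(p;w,w'')=N_r(p;w,w')+N_r(p;w',w'')$,
\[
\kk(r)\big[K_r(w,w'')-K_r(w,w')-K_r(w',w'')\big]=N_r(w'';w,w')-N_r(w';w,w').
\]
So $K_r$ is a germ, provided $\kk$ is chosen large enough.

\step2 Fix $L$ and $s$. Put $p=\bar X_s$, $a_u=|\bar X_u-p|$ and $v=\hat Y-\eta^p$. By \eqref{stab}, $v$ is bounded near $-\infty$, and by \eqref{jensen}, $\psi(\|v_u\|_\kappa)\le(\kk_\vare*\psi(a))(u)$. Write
\[
F(\bar X_u,\hat Y_u)-F(p,\eta^p_u)=D_yF(p,\eta^p_u)v_u+\big[F(\bar X_u,\eta^p_u)-F(p,\eta^p_u)\big]+\mathcal R_u,
\]
where $\mathcal R_u=\int_0^1\big(D_yF(\bar X_u,\eta^p_u+\tau v_u)-D_yF(p,\eta^p_u)\big)v_u\,d\tau$. By A1 and \eqref{T1},
\[
|\mathcal R_u|\le C\|v_u\|_\kappa\big(1\wedge(a_u+|v_u|)\big)\le C\psi(a_u)+C\psi(\|v_u\|_\kappa).
\]
Variation of constants gives
\[
v_s=\frac1\vare\int_{-\infty}^sU^p(s,u)\big[F(\bar X_u,\eta^p_u)-F(p,\eta^p_u)+\mathcal R_u\big]du .
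\]
By \eqref{T3}, $B(p,\hat Y_s)-B(p,\eta^p_s)$ differs from $D_yB(p,\eta^p_s)v_s$ by at most $C\psi(\|v_s\|_\kappa)$. Applying $\EE^Z$ and substituting $u=s-\vare r$ proves the claim.
\end{proof}

\subsection{The sewing estimate}

For a germ $K$, a path $\bx$, $h>0$ and $t\in[0,T]$, let
\[
\cI_{h,t}(\bx)=\int_0^te^{(t-s)A}K(\bx_{s-h},\bx_s)\,ds .
\]

\begin{proposition}\label{sew}
Uniformly in $K$, $h$ and $t$,
\begin{gather}
\EE|\cI_{h,t}(\bar X)-\cI_{h,t}(R)|\le C\rho(h),\label{S1}\\
|\cI_{h,t}(R)|\le Ch\,(1+\Lambda_h(x)),\label{S2}\\
\wn{\sup_{t\le T}|\cI_{h,t}(\bar X)|}+\wn{\int_0^T\psi(\delta_h\bar X_s)\,ds}\le C(\rho(h)+h^{1/2}).\label{S3}
\end{gather}
\end{proposition}

\begin{proof}
For $h>T$ all the left sides are bounded by a constant, so assume $h\le T$. Put
\begin{equation}\label{grid}
M=\rho(h)/h\ge1,\qquad\cD=\{2^jh:j\ge0\}\cap(0,T],\qquad\cT_\ell=\{\tau+i\ell:i\ge0\}\cap[0,T],
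\end{equation}
where $\tau\in[0,h)$ is an offset. On $\cD$ we have $\rho(\ell)\le C(1\wedge M\ell)$. Splitting the sum at $\ell=1/M$ gives
\begin{equation}\label{sum}
\sum_{\ell\in\cD}\ell^{-a}\rho(\ell)^b\le C_{a,b}M\qquad\text{for }0\le a\le1,\ b>a .
\end{equation}

\step1 \emph{Bisection.} Let $s_i=\tau+ih$, and let $n$ be the largest index with $s_n\le t$. Set
\[
\Xi[i,j]=e^{(t-s_j)A}K(\bx_{s_i},\bx_{s_j}),\qquad S(\bx)=\sum_{i=2}^n\Xi[i-1,i],
\]
with $S(\bx)=0$ if $t<s_2$. Then $\cI_{h,t}(\bx)$ differs from $\int_0^hS(\bx)\,d\tau$ by at most $\int_0^{T\wedge2h}|\delta_h\bx_s|ds$. For $\bx\in\{R,\bar X\}$ this remainder is $O(h)$ in the norm $\wn{\cdot}$. It therefore suffices to estimate $S$ uniformly in $\tau$, and we may assume $n\ge2$.

Let $2^m\le n<2^{m+1}$, so that $t/3\le2^mh\le t$. Divide $[1,n]$ into the \emph{leading} blocks $[2^j,2^{j+1}]$, $0\le j<m$, and the \emph{trailing} dyadic blocks of $[2^m,n]$ given by the binary expansion of $n$. There is at most one block of each kind and length.

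Bisect all blocks down to unit length. Each bisection involves three times $s-\ell,s,s+\ell$, with $\ell\in\cD$ and $s\in\cT_\ell\cap[2\ell,t-\ell]$. By \eqref{germ} and \eqref{sg}, it changes the sum of the $\Xi$'s by at most $Q(\delta_\ell\bx_s,\delta_\ell\bx_{s+\ell})+\frac\ell{t-s}|\delta_\ell\bx_s|$. Hence
\begin{equation}\label{bis}
\Big|S(\bx)-\sum_{\rm blocks}\Xi\Big|\le\cQ(\bx)+\sum_{\ell\in\cD}\ \sum_{s\in\cT_\ell\cap[2\ell,t-\ell]}\frac\ell{t-s}|\delta_\ell\bx_s|,
\end{equation}
where
\begin{equation}\label{Qdef}
\cQ(\bx)=\sum_{\ell\in\cD}\ \sum_{s\in\cT_\ell\cap[2\ell,T-\ell]}Q(\delta_\ell\bx_s,\delta_\ell\bx_{s+\ell}).
\end{equation}
In particular, for all $t$ at once,
\[
|S(\bar X)|\le\cQ(\bar X)+C\log(eT/h)\sum_{\ell\in\cD}\max_{s\in\cT_\ell}|\delta_\ell\bar X_s| .
\]
Also $\int_0^T\psi(\delta_h\bar X_s)ds=\int_0^h\sum_{s\in\cT_h}\psi(\delta_h\bar X_s)\,d\tau$. So \eqref{S3} follows from Lemma \ref{Qtail}.

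\step2 \emph{Reduction to the leading blocks of $R$.} By Lemma \ref{incr},
\[
|\delta_\ell R_s|\le C\ell/s,\qquad\EE|\delta_\ell\bar X_s|\le C\ell/s+C\rho(\ell)^{1/\alpha}.
\]
Summing over $s\in\cT_\ell\cap[2\ell,t-\ell]$, we have
\[
\sum_s\frac\ell{t-s}\le C\log\frac{et}\ell\le C\ell^{-1/2},\qquad\sum_s\frac{\ell^2}{s(t-s)}\le C\frac\ell t\log\frac{et}\ell .
\]
By \eqref{sum} and Lemma \ref{Qmean}, the right side of \eqref{bis} is therefore at most $C$ for $\bx=R$, and at most $CM$ in mean for $\bx=\bar X$. The trailing blocks end after time $t/3$, so their total satisfies the same two bounds.

Let $t_j=s_{2^j}\in[2^jh,2^{j+1}h)$. In the leading blocks, replacing $e^{(t-t_{j+1})A}$ by $e^{tA}$ costs at most $C\sum_{j\le m}t_j/t\le C$ in mean. By \eqref{germlip} and \eqref{sum}, replacing $\bar X$ by $R$ there costs at most $C\sum_{j\le m}\rho(t_j)^{1/\alpha}\le CM$ in mean. Thus
\begin{equation}\label{Sstar}
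\EE|S(\bar X)-e^{tA}S^*|\le CM,\qquad|S(R)-e^{tA}S^*|\le C,\qquad S^*:=\sum_{j=0}^{m-1}K(R_{t_j},R_{t_{j+1}}).
\end{equation}
This proves \eqref{S1}.

\step3 \emph{The sum $S^*$.} The interval function $\varpi([u,v])=\sum_kx_k^2(e^{-\lambda_ku}-e^{-\lambda_kv})$ is additive and dominates $|R_u-R_v|^2$. By \eqref{germ}, merging two adjacent intervals $J,J'$ of a partition changes the corresponding sum of germs by at most $\varpi(J\cup J')$.

Number the intervals from the right: $J_i=[t_{m-i},t_{m-i+1}]$, $1\le i\le m$. First merge each group $\{J_i:2^r\le i<2^{r+1}\}$ into one interval, in at most $r$ rounds of pairwise merges. Then merge the groups one after another, starting from the largest $r$. Each $J_i$ takes part in at most $2\log_2i+1$ merges. Hence
\[
|S^*|\le|x|+\sum_kx_k^2\sum_{i=1}^m(2\log_2i+1)\,p_{k,i},\qquad p_{k,i}=e^{-\lambda_kt_{m-i}}-e^{-\lambda_kt_{m-i+1}} .
\]
Since $\sum_ip_{k,i}\le1$, the inner sum is at most $2\log_2m+1\le C\LL(1/h)$. Moreover $p_{k,i}\le\lambda_kt_{m-i+1}\le4T\lambda_k2^{-i}$, so $p_{k,i}\le4T2^{-i/2}$ for $i>2\log_2(e+\lambda_k)$. The inner sum is therefore also at most $C\LL(\lambda_k)$. Thus $|S^*|\le|x|+C\Lambda_h(x)$, and \eqref{Sstar} gives \eqref{S2}.
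\end{proof}

\section{Strong convergence order}

We first decompose the fluctuation. For $j\in\mathbb Z$ let $I_j=((j-1)\vare,j\vare]$. Let $\mathcal G_j$ be generated by $L$ and the increments of $Z$ up to time $j\vare$, and put $P_j=\EE(\cdot|\mathcal G_j)-\EE(\cdot|\mathcal G_{j-1})$. By backward martingale convergence and the zero-one law, $\xi_s=\sum_jP_j\xi_s$ in $L^1$.

\begin{lemma}\label{proj}
Under A1, A2 and \eqref{theta}, we have $\wn{P_j\xi_s}_{\alpha/\theta}\le Cp_j(s)$, where
\[
p_j(s)=e^{-c(s/\vare-j)}1_{s>(j-1)\vare}.
\]
\end{lemma}

\begin{proof}
Let $O^j$ be the contribution to $O$ of the noise in $I_j$. By Lemma \ref{basic}(a), $\wn{O^j_s}\le Cp_j(s)$. Let $\hat Y^j$ solve \eqref{Ydef} with $\bx=\bar X$ and with $O-O^j$ in place of $O$. It does not involve the noise in $I_j$, so $P_jB(\bar X_s,\hat Y^j_s)=0$.

Lemma \ref{det}, applied to $\hat Y-\hat Y^j-O^j$, gives
\[
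|\hat Y_s-\hat Y^j_s|\le\zeta:=|O^j_s|+(\kk_\vare*|O^j|)(s).
\]
The variable $\zeta$ depends only on the increments of $Z$ in $I_j$, and $\wn\zeta\le Cp_j(s)$ after decreasing $c$. Therefore $|P_j\xi_s|\le C(\zeta^\theta+\EE\zeta^\theta)$. Since $\wn{\zeta^\theta}_{\alpha/\theta}=\wn\zeta^\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We argue in three steps.

\step1 \emph{Reduction.} Let $(X,Y)$ solve \eqref{main} with the fast initial value $\cY_0(x)$ instead of $y$. Then $Y=\cY(X)$. Lemma \ref{det} gives
\[
\int_0^t|Y^\vare_s-Y_s|ds\le C\vare|y-\cY_0(x)|+C\int_0^t|X^\vare_s-X_s|ds .
\]
By Gronwall's inequality,
\begin{equation}\label{layer}
\wn{\sup_{t\le T}|X^\vare_t-X_t|}\le C\vare\wn{y-\cY_0(x)}\le C\vare .
\end{equation}
It remains to study $\Delta=X-\bar X$, which vanishes at negative times. Put $J_s=B(X_s,Y_s)-B(\bar X_s,\hat Y_s)$. Then
\begin{equation}\label{dec}
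\Delta_t=\int_0^te^{(t-s)A}J_s\,ds+\cM_t+\cB_t,\qquad\cM_t=\int_0^te^{(t-s)A}\xi_s\,ds,\quad\cB_t=\int_0^te^{(t-s)A}b_s\,ds .
\end{equation}
By \eqref{stab},
\begin{equation}\label{Jb}
\|Y_s-\hat Y_s\|_\kappa\le(\kk_\vare*|\Delta|)(s),\qquad|J_s|\le C|\Delta_s|+(\kk_\vare*|\Delta|)(s).
\end{equation}
Hence $\int_0^t|J_s|ds\le C\int_0^t|\Delta_s|ds$, and Gronwall's inequality yields
\begin{equation}\label{gron}
|\Delta_t|\le|\cM_t+\cB_t|+C\int_0^t|\cM_s+\cB_s|\,ds .
\end{equation}

\step2 \emph{The fluctuation.} Use Lemma \ref{proj} with $\theta=1$. For $0\le n\le T/\vare$ we have $\cM_{n\vare}=\sum_{l\ge0}U^l_n$, where
\[
U^l_0=0,\qquad U^l_n=e^{\vare A}U^l_{n-1}+d^l_n,\qquad d^l_n=\int_{I_n}e^{(n\vare-s)A}P_{n-l}\xi_s\,ds .
\]
For fixed $l$, the $d^l_n$ are martingale differences with $\wn{d^l_n}\le C\vare e^{-cl}$. Lemma \ref{basic}(c) gives $\wn{\max_n|U^l_n|}\le Ce^{-cl}\vare^{1-1/\alpha}$.

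For $t\in I_{n+1}$ we have $|\cM_t|\le|\cM_{n\vare}|+\int_{I_{n+1}\cap[0,T]}|\xi_s|ds$. Since $\wn{\xi_s}\le C$, the maximum of these $O(1/\vare)$ integrals has norm $\wn\cdot$ at most $C\vare^{1-1/\alpha}$. Thus
\[
\wn{\sup_{t\le T}|\cM_t|}\le C\vare^{1-1/\alpha}.
\]

\step3 \emph{The bias.} Under A3, Proposition \ref{expand}, \eqref{S3} and \eqref{scal} give
\[
\wn{\sup_{t\le T}|\cB_t|}\le\int_0^\infty\kk(r)\big(\rho(\vare r)+(\vare r)^{1/2}\big)dr\le C(\rho(\vare)+\vare^{1/2}),
\]
and $\vare^{1/2}\le\vare^{1-1/\alpha}$. Without A3, \eqref{b1} and \eqref{L2} bound the left side by $C\rho(\vare)^{1/\alpha}$. The theorem now follows from \eqref{layer} and \eqref{gron}.
\end{proof}

\section{Weak convergence order}

We keep the notation of Section 4 and put $\mathcal E=\chi_\theta(\vare)+\rho(\vare)$ and $\sigma=\kappa/2<1$.

\begin{proof}[Proof of Theorem \ref{weak}]
Let $\bar\Delta_t=\EE^Z\Delta_t$. Since $\bar X_t$ is a function of $L$, Taylor's formula and \eqref{layer} give
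\begin{equation}\label{W0}
\EE\big|\EE^Z\phi(X^\vare_t)-\phi(\bar X_t)\big|\le C\vare+C\EE\psi(\Delta_t)+C\EE|\bar\Delta_t| .
\end{equation}

\step1 We prove that
\begin{equation}\label{W1}
\sup_{t\le T}\EE\psi(\Delta_t)+\int_0^T\EE\psi(\|\Delta_t\|_\sigma)\,dt\le C\mathcal E .
\end{equation}
We have $\cM_t=\sum_jP_j\cM_t$ in $L^1(\Omega;H^\sigma)$. By Lemma \ref{proj} and \eqref{sg},
\[
\wn{\|P_j\cM_t\|_\sigma}_{\alpha/\theta}\le C\vare a_j,\qquad a_j=\frac1\vare\int_0^t(t-s)^{-\sigma/2}p_j(s)\,ds .
\]
Since $\sum_jp_j\le C$, $\int p_j\le C\vare$ and $\sigma<1$, the Cauchy--Schwarz inequality gives $\sum_j(a_j+a_j^2)\le C/\vare$. By \eqref{chi}, $\wn U_{\alpha/\theta}\le\vare$ implies $\EE\psi(U)\le C\vare\chi_\theta(\vare)$. Lemma \ref{basic}(c), applied in $H^\sigma$, therefore yields
\[
\EE\psi(\|\cM_t\|_\sigma)\le C\vare\chi_\theta(\vare)\sum_j(a_j+a_j^2)\le C\chi_\theta(\vare).
\]

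Next, \eqref{b1}, \eqref{jensen}, Lemma \ref{basic}(b), \eqref{L2} and \eqref{scal} give $\int_0^T\EE\psi(b_s)ds\le C\rho(\vare)$. Hence $\EE\psi(\cB_t)\le C\rho(\vare)$. By \eqref{gron} and \eqref{Jb}, $\EE\psi(\Delta_t)+\EE\psi(J_t)\le C\mathcal E$ for all $t\le T$. Finally, \eqref{dec} and \eqref{jensen} give
\[
\EE\psi(\|\Delta_t\|_\sigma)\le C\chi_\theta(\vare)+C\int_0^t(t-s)^{-\sigma/2}\,\EE[\psi(J_s)+\psi(b_s)]\,ds .
\]
Integrating in $t$ proves \eqref{W1}.

\step2 We linearize $J$. Let $\hat z=(\bar X,\hat Y)$, let $U$ be the solution operator along $\hat z$, and put $v=Y-\hat Y$. For $G\in\{B,F\}$ define
\[
\mathcal R^G_s=G(X_s,Y_s)-G(\hat z_s)-DG(\hat z_s)(\Delta_s,v_s).
\]
By \eqref{T3}, \eqref{Jb} and \eqref{W1}, $\int_0^T\EE|\mathcal R^G_s|ds\le C\mathcal E$. Since $v_0=0$, we have $v_s=\vare^{-1}\int_0^sU(s,u)[D_xF(\hat z_u)\Delta_u+\mathcal R^F_u]du$. Consequently
\begin{equation}\label{W2}
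J_s=D_xB(\hat z_s)\Delta_s+\frac1\vare\int_0^s\Gamma(s,u)\Delta_u\,du+\mathcal R_s,\qquad\int_0^T\EE|\mathcal R_s|\,ds\le C\mathcal E .
\end{equation}
Here $\Gamma(s,u)=D_yB(\hat z_s)U(s,u)D_xF(\hat z_u)$ has norm at most $Ce^{-c_0(s-u)/\vare}$.

\step3 We claim that
\begin{equation}\label{W3}
\EE\big|\EE^Z[\Gamma(s,u)(\Delta_u-\bar\Delta_u)]\big|\le C\vare e^{-c(s-u)/\vare},\qquad\EE\big|\EE^Z[D_xB(\hat z_u)(\Delta_u-\bar\Delta_u)]\big|\le C\vare .
\end{equation}
By \eqref{dec}, $\Delta_u-\bar\Delta_u=\int_0^ue^{(u-r)A}g_r\,dr$ with $g_r=J_r-\EE^ZJ_r+\xi_r$. Fix $p\in(1,\alpha)$. By \eqref{Jb} and Section 4, $g_r$ is bounded in $L^p$, and so is $\hat Y_r$.

For $r<u$, let $\hat Y^{(r)}$ solve the fast equation with input $\bar X$, started from $0$ at time $r$. Define $\Gamma^{(r)}$ as $\Gamma$, with $\hat Y^{(r)}$ in place of $\hat Y$. Given $L$, the operator $\Gamma^{(r)}(s,u)$ depends only on the increments of $Z$ after $r$, while $g_r$ is centred and depends only on those before $r$. Thus
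\[
\EE^Z\big[\Gamma^{(r)}(s,u)e^{(u-r)A}g_r\big]=0 .
\]
By Lemma \ref{det}, $\|\hat Y_t-\hat Y^{(r)}_t\|_\kappa\le\kk((u-r)/\vare)|\hat Y_r|$ for $t\ge u$. So \eqref{T2}, \eqref{U1} and \eqref{U2} give
\[
\|\Gamma(s,u)-\Gamma^{(r)}(s,u)\|\le Ce^{-c(s-u)/\vare}\Big(1\wedge\kk\Big(\frac{u-r}\vare\Big)|\hat Y_r|\Big).
\]
Using $1\wedge a\le a^{p-1}$ and H\"older's inequality, we bound the first expectation in \eqref{W3} by
\[
Ce^{-c(s-u)/\vare}\int_0^u\kk\Big(\frac{u-r}\vare\Big)^{p-1}\EE\big(|\hat Y_r|^{p-1}|g_r|\big)\,dr\le C\vare e^{-c(s-u)/\vare}.
\]
The second bound follows in the same way, comparing $D_xB(\hat z_u)$ with $D_xB(\bar X_u,\hat Y^{(r)}_u)$.

\step4 By \eqref{W2} and \eqref{W3},
\[
\int_0^t\EE|\EE^ZJ_s|\,ds\le C\int_0^t\EE|\bar\Delta_s|\,ds+C\mathcal E .
\]
Apply $\EE^Z$ to \eqref{dec}. Since $\EE^Z\cM_t=0$, Gronwall's inequality gives $\sup_t\EE|\bar\Delta_t|\le C\mathcal E+C\sup_t\EE|\cB_t|$. Proposition \ref{expand}, \eqref{S1}, \eqref{S2}, \eqref{L2} and \eqref{scal} give
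\[
\EE|\cB_t|\le\int_0^\infty\kk(r)\big[\rho(\vare r)+\vare r\Lambda_{\vare r}(x)\big]dr\le C\big[\rho(\vare)+\vare\Lambda_\vare(x)\big].
\]
Inserting these bounds and \eqref{W1} into \eqref{W0} proves the theorem.
\end{proof}

\section{Optimality of the rates}

Let $\zeta_s=\gamma_1\vare^{-1/\alpha}\int_0^se^{-\lambda_1(s-u)/\vare}dZ^1_u$. This process is symmetric, and $\EE\cos\zeta_s=\omega(s/\vare)$, where
\[
\omega(r)=\exp\Big(-\gamma_1^\alpha\frac{1-e^{-\alpha\lambda_1r}}{\alpha\lambda_1}\Big).
\]
The function $\omega$ decreases strictly and exponentially fast to a limit $\omega_\infty>0$.

\begin{proof}[Proof of Theorem \ref{opt}(i)]
Take $F=0$, $\phi(x)=\sqrt{1+x_1^2}$ and $B(x,y)=b_\theta(y_1)e_1$, where $b_\theta(u)=u(1+u^2)^{(\theta-1)/2}$. The function $b_\theta$ is odd and $0<b_\theta'(u)\le1\wedge|u|^{\theta-1}$. So \eqref{theta} holds and $\bar B=0$. By independence,
\[
\operatorname{err}(\vare)=\EE\varphi(D),\qquad D=\int_0^Te^{-\lambda_1(T-s)}b_\theta(\zeta_s)ds,\quad\varphi(a)=\EE\phi(\bar X_T+ae_1)-\EE\phi(\bar X_T).
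\]
The function $\varphi$ is Lipschitz, and $\varphi''$ is continuous and positive. Hence $\varphi(a+d)-\varphi(a)-\varphi'(a)d\ge c\psi(d)1_{|a|\le1}$. Put $m_j=\EE(D|\mathcal G_j)$ and $d_j=m_j-m_{j-1}$. As $m_0=0$, we obtain
\[
\operatorname{err}(\vare)\ge c\sum_{1\le j\le T/\vare}\EE[1_{E_j}\psi(d_j)],\qquad E_j=\{|m_{j-1}|\le1,\ |\zeta_{(j-1)\vare}|\le N\}.
\]
By Theorem \ref{strong}, $\EE|m_{j-1}|\le\EE|D|\to0$. So $\PP(E_j)\ge1/2$ for a fixed large $N$ and all small $\vare$.

By the Markov property,
\[
d_j=\int_{I_j}e^{-\lambda_1(T-s)}b_\theta(\zeta_s)ds+h_j(\zeta_{j\vare})-h_{j-1}(\zeta_{(j-1)\vare}),
\]
where $h_j(u)$ is the mean of the integral over $[j\vare,T]$ given $\zeta_{j\vare}=u$. Each $h_j$ is odd and nondecreasing, with $|h_j(u)|\le\vare|u|/\lambda_1$.

Let $v>1$. Consider the event that $\gamma_1\vare^{-1/\alpha}Z^1$ has exactly one jump of modulus above $1$ in $I_j$, that this jump exceeds $v$ and lies in the first half of $I_j$, and that the other jumps in $I_j$ contribute at most $N'$ to $|\zeta|$ on $I_j$. For a fixed large $N'$, scaling shows that this event has probability at least $cv^{-\alpha}$. It is independent of $E_j$.

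On its intersection with $E_j$, we have $\zeta\ge-N-N'$ on $I_j$, and $\zeta\ge e^{-\lambda_1}v-N-N'$ on the second half of $I_j$. Thus $d_j\ge c\vare v^\theta$ for large $v$. It follows that $\PP(E_j,\ d_j>a)\ge c(\vare/a)^{\alpha/\theta}$ for all $a\ge\vare$. By \eqref{chi}, $\EE[1_{E_j}\psi(d_j)]\ge c\vare\chi_\theta(\vare)$, and summing over $j$ proves (i).
\end{proof}

In the other two examples $F(x,y)=\lambda_1f(x)e_1$ and $B$ takes values in $\RR e_1$, where $f$ does not depend on $x_1$. Then $X^\vare$ and $\bar X$ differ only in the first coordinate, and
\begin{equation}\label{ex}
f(X^\vare_s)-\langle Y^\vare_s,e_1\rangle=d_s-\zeta_s,\qquad d_s=f(\bar X_s)-m_s,\quad m_s=\frac{\lambda_1}\vare\int_0^se^{-\lambda_1(s-u)/\vare}f(\bar X_u)du .
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}(ii)]
Take $B(x,y)=-\cos(f(x)-y_1)e_1$. Then $\bar B=-\omega_\infty e_1$ and
\[
\operatorname{err}(\vare)=\int_0^Te^{-\lambda_1(T-s)}\big[\omega_\infty-\omega(s/\vare)\EE\cos d_s\big]ds .
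\]
If $\sum_k\beta_k^\alpha<\infty$, then $\rho(\vare)\asymp\vare$, and $f=0$ gives $\operatorname{err}(\vare)\le-c\vare$.

Otherwise $\rho(\vare)/\vare\to\infty$. Replacing $\omega(s/\vare)$ by $\omega_\infty$ costs $O(\vare)$. So it suffices to find $f$ with $\PP(1/2\le d_s\le1)\ge c\rho(\vare)$ for $s\in[T/2,T]$.

Let $\Pi$ be the projection onto $e_1^\perp$. Then $\Pi\bar X$ is a stochastic convolution. Choose $N$ with $\PP(|\Pi\bar X_u|>N)\le1/20$ for all $u$. Let $f$ be a smooth $[0,1]$-valued function of $|\Pi x|^2$, equal to $0$ for $|\Pi x|\le N$ and to $1$ for $|\Pi x|\ge2N$. Then $\EE m_s\le1/20$, so the event $\{|\Pi\bar X_s|\le N,\ m_s\le1/4\}$ has probability at least $3/4$.

Put $\tau_k=\frac{\vare}{4\lambda_1}\wedge\lambda_k^{-1}$. Call a jump of $\beta_kL^k$, $k\ge2$, \emph{marked} if it occurs in $(s-\tau_k,s]$ and has modulus at least $3eN$. The number of marked jumps is Poisson with mean $c\sum_{k\ge2}\beta_k^\alpha\tau_k\asymp\rho(\vare)$, which tends to $0$. The process with these jumps deleted is independent of them. For small $\vare$ it belongs to the above event with probability at least $1/2$.

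Suppose that it does, and that there is exactly one marked jump. Then $|\Pi\bar X_s|\ge2N$. Since $f(\bar X_u)$ is changed only for $u>s-\vare/(4\lambda_1)$, we also have $m_s\le1/2$. Hence $d_s\in[1/2,1]$ with probability at least $c\rho(\vare)$.
\end{proof}

From now on $\lambda_k=k^2$. The next lemma transplants to the orbit of $e^{sA}$ a lacunary series of the type used by Young \cite{Young} in the critical case. Let $H_n=\operatorname{span}\{e_{2^m}:n<m\le2n\}$ and $v_n=n^{-1/2}\sum_{n<m\le2n}e_{2^m}$.

\begin{lemma}\label{block}
For $n=2^J$ there are smooth functions $f_n,g_n:H_n\to\RR$, vanishing at $0$, such that
\[
\int_0^\infty g_n(e^{sA}v_n)\,d_sf_n(e^{sA}v_n)\ge\pi J-C .
\]
Their derivatives of orders $0,1,2,3$ are bounded by $C$, $C$, $Cn^2$, $Cn^4$ respectively, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $\tau(s)=n^{-1}\sum_{n<m\le2n}(1-e^{-4^ms})$, which increases from $0$ to $1$. Fix $s<s'$. Put $p_m=e^{-4^ms}$, $q_m=e^{-4^ms'}$ and $d_m=p_m-q_m$, so that
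\[
d_{m+1}=(p_m+q_m)(p_m^2+q_m^2)\,d_m .
\]
On the initial range of indices where $p_m+q_m\ge3/2$, we have $d_{m+1}\ge\frac32d_m$. On the final range where $p_m+q_m\le3/4$, we have $d_{m+1}\le\frac12d_m$. Every other index has $d_m\ge1/4$ or $p_m\in(3/8,7/8)$, and the latter occurs at most twice. Hence $\sum_md_m\le7\max_md_m+4\sum_md_m^2$. With $\delta=\tau(s')-\tau(s)=n^{-1}\sum_md_m$, this gives
\[
|e^{sA}v_n-e^{s'A}v_n|^2=\frac1n\sum_md_m^2\ge c\,(\delta\wedge n\delta^2).
\]

The function $\mathcal W(\tau)=\sum_{j=1}^J2^{-j/2}e^{2\pi i2^j\tau}$ is bounded uniformly in $J$ and satisfies
\[
|\mathcal W(\tau+\delta)-\mathcal W(\tau)|^2\le C(\delta\wedge n\delta^2),\qquad\int_0^1\operatorname{Re}\mathcal W\,d\operatorname{Im}\mathcal W=\pi J .
\]
So $e^{sA}v_n\mapsto\mathcal W(\tau(s))$ is Lipschitz with an absolute constant. By McShane's extension and truncation, its real and imaginary parts extend to functions $\tilde g,\tilde f$ on $H_n$ with the same bound and Lipschitz constant.

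Convolve $\tilde f$ and $\tilde g$ with the centred Gaussian measure of covariance $n^{-4}I$. This gives the stated bounds on the derivatives and changes the values by $O(n^{-3/2})$. The orbit has length at most $\sqrt n$, so an integration by parts shows that the integral changes by $O(1)$. Subtracting the values at $0$ changes it by a further $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(iii)]
We argue in three steps.

\step1 \emph{Construction.} Let $n_0=1$. Since $(w_1w_2)(256^n)=o(\log n)$, we can choose powers of two $n_j\ge4n_{j-1}$ such that, with $\vare_j=256^{-n_j}$,
\begin{equation}\label{nj}
\log n_j\ge j\,8^j\,16^{n_{j-1}}\,(w_1w_2)(1/\vare_j).
\end{equation}
Define $a_j>0$ by $a_j^{-2}=2^jw_1(1/\vare_j)$, so that $a_j^{-2}\le n_j$. Let $\Pi_j$ be the projection onto $H_{n_j}$, and put
\[
x=\sum_{j\ge1}a_jv_{n_j},\qquad f=\sum_{j\ge1}f^j,\qquad f^j(w)=2^{-j}a_jf_{n_j}(\Pi_jw/a_j).
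\]
Define $g=\sum_jg^j$ in the same way from $g_{n_j}$. The eigenvalues on $H_{n_j}$ lie in $[4^{n_j},16^{n_j}]$, so $\sum_kw_1(\lambda_k)x_k^2\le1$.

The functions $f,g$ are bounded and $C^1$, with bounded derivative. The second and third derivatives of $f^j,g^j$ are at most $C2^{-j}n_j^5$, while $|\Pi_jv|\le2^{-\kappa n_j}\|v\|_\kappa$. Hence
\[
F(x,y)=f(x)e_1,\qquad B(x,y)=g(x)\sin(f(x)-y_1)e_1
\]
is a bounded regular pair. By symmetry, $\bar B=0$.

\step2 \emph{Reduction to a deterministic integral.} By \eqref{ex},
\[
\operatorname{err}(\vare)=\int_0^Te^{-(T-s)}\omega(s/\vare)\,\EE[g(\bar X_s)\sin d_s]\,ds,
\]
where
\[
d_s=\int_0^\infty e^{-r}\big(f(\bar X_s)-f(\bar X_{s-\vare r})\big)dr+e^{-s/\vare}f(x).
\]
Here $\rho(h)\le Ch$ and $|f(w)-f(w')|^2\le C\psi(w-w')$. So Lemma \ref{basic}(b) and \eqref{L2} give $\int_0^T\EE d_s^2\,ds\le C\vare$.

The map $K(w,w')=g(w')(f(w')-f(w))e_1$ is a constant multiple of a germ. Using $|\sin d-d|\le d^2$ and \eqref{S1}, we get
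\begin{equation}\label{red}
\operatorname{err}(\vare)=\omega_\infty\int_0^\infty e^{-r}\langle\cI_{\vare r,T}(R),e_1\rangle\,dr+O(\vare).
\end{equation}

\step3 \emph{Evaluation at $\vare_j$.} Let $R^j=(\Pi_1+\dots+\Pi_j)R$. Since $4^{n_{j+1}}\ge1/\vare_j$, we have $|R_s-R^j_s|\le e^{-s^+/\vare_j}$. Replacing $R$ by $R^j$ therefore changes $\cI_{h,T}$ by $O(h+\vare_j)$.

The functions $\Phi(s)=f(R^j_s)$ and $\Theta(s)=e^{-(T-s)}g(R^j_s)$ are bounded on $[0,T]$, with Lipschitz constants $O(16^{n_j})=O(\vare_j^{-1/2})$. By Fubini's theorem,
\[
\langle\cI_{h,T}(R^j),e_1\rangle=\int_0^T\Phi'(u)\int_u^{(u+h)\wedge T}\Theta(s)\,ds\,du=h\int_0^T\Theta\,d\Phi+O(h^2/\vare_j).
\]
Thus \eqref{red} gives $\operatorname{err}(\vare_j)/\vare_j=\omega_\infty\int_0^T\Theta\,d\Phi+O(1)$.

The functions $\sum_{i<j}f^i(R_s)$ and $\sum_{i<j}g^i(R_s)$ are bounded and have Lipschitz constants $O(16^{n_{j-1}})$. So the terms of $\int\Theta\,d\Phi$ that contain them are $O(16^{n_{j-1}})$, after an integration by parts where necessary. The remaining term is
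\[
\int_0^Te^{-(T-s)}g^j(R_s)\,d_sf^j(R_s)=e^{-T}\int_0^\infty g^j(R_s)\,d_sf^j(R_s)+O(1),
\]
because $|e^s1_{s\le T}-1|\le Cs$ and $\int_0^\infty s|AR_s|ds\le C$. By Lemma \ref{block} and \eqref{nj}, the last integral in the display is at least
\[
4^{-j}a_j^2\log n_j-C\ge j\,16^{n_{j-1}}w_2(1/\vare_j)-C .
\]
Therefore $\operatorname{err}(\vare_j)/(\vare_jw_2(1/\vare_j))\ge(cj-C)16^{n_{j-1}}\to\infty$.
\end{proof}

\section{Appendix}

We first record three standard inequalities for heavy-tailed variables. We then estimate the increments of $\bar X$ and the sum $\cQ$ from \eqref{Qdef}. The only fact about $\bar B$ used here is its Lipschitz continuity.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For deterministic functions $h_k$, $\wn{\sum_ke_k\int h_k\,dL^k}^\alpha\le C\sum_k\int|h_k(s)|^\alpha ds$. The same holds for $Z^k$.
\item[(b)] For any random vectors $U,V$, $\EE Q(U,V)\le C\wn U\wn V^{\alpha-1}$. In particular, $\EE\psi(U)\le C\wn U^\alpha$.
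\item[(c)] Let $d_1,\dots,d_N$ be martingale differences in a Hilbert space, let $S$ be a linear contraction, and put $U_0=0$, $U_n=SU_{n-1}+d_n$. Then
\[
\EE\psi(U_N)\le C\sum_n\EE\psi(d_n),\qquad\wn{\max_n|U_n|}^\alpha\le C\sum_n\wn{d_n}^\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), write
\begin{align*}
\EE Q(U,V)&=\int_0^1\!\!\int_0^\infty\PP(|U|>u,|V|>v)\,du\,dv\\
&\le\int_0^1\!\!\int_0^\infty\Big(\frac{\wn U}u\wedge\frac{\wn V}v\Big)^\alpha du\,dv=C\wn U\wn V^{\alpha-1}\int_0^1v^{1-\alpha}dv .
\end{align*}

For (c), the function $\Psi(u)=\sqrt{1+|u|^2}-1$ has first and second derivatives bounded by $1$. Hence
\[
\Psi(U_n)\le\Psi(U_{n-1})+\langle D\Psi(SU_{n-1}),d_n\rangle+2\psi(d_n).
\]
So $\EE\Psi(U_\nu)\le2\sum_n\EE\psi(d_n)$ for every stopping time $\nu\le N$, which gives the first bound. For the second, apply this to $U_n/a$, stopped when it first leaves the unit ball, and use (b).

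In (a), the summands are independent symmetric stable variables with scales $(\int|h_k|^\alpha)^{1/\alpha}$, so the claim follows from (c).
\end{proof}

Write $\bar X=R+W+V$, where $W_s=\int_0^se^{(s-r)A}dL_r$ and $V_s=\int_0^se^{(s-r)A}\bar B(\bar X_r)dr$. Both vanish for $s\le0$.

\begin{lemma}\label{incr}
For $s\in[0,T]$ and $h>0$ we have $\wn{\bar X_s}\le C$ and
\begin{equation}\label{L1}
|\delta_hR_s|\le|x|\Big(1\wedge\frac hs\Big),\qquad\wn{\delta_hV_s}\le Ch\log\Big(e+\frac1h\Big),\qquad\wn{\delta_hW_s}+\wn{\delta_hV_s}\le C\rho(h)^{1/\alpha}.
\end{equation}
Consequently
\begin{equation}\label{L2}
\int_0^T\wn{\delta_h\bar X_s}^\alpha ds\le C\rho(h).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{basic}(a) gives $\wn{W_s}\le C$. Gronwall's inequality gives $|V_s|\le C\int_0^s(1+|x|+|W_r|)dr$. So $\wn{V_s}+\wn{\bar X_s}\le C$.

The bound for $R$ follows from \eqref{sg}. So does $\wn{\delta_hV_s}\le C\int_0^s(1\wedge\frac h{s-r})dr$, which implies both bounds for $V$. Finally, Lemma \ref{basic}(a) gives
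\[
\wn{\delta_hW_s}^\alpha\le C\sum_k\beta_k^\alpha\big[(h\wedge\lambda_k^{-1})+\lambda_k^{-1}(1\wedge\lambda_kh)^\alpha\big]\le C\rho(h).\qedhere
\]
\end{proof}

In the last two lemmas $0\le\tau<h\le T$, and we use the notation \eqref{grid} and \eqref{Qdef}.

\begin{lemma}\label{Qmean}
We have $\cQ(R)\le C$ and $\EE\cQ(\bar X)\le CM$.
\end{lemma}

\begin{proof}
By subadditivity of $Q$, we may split each of the two increments according to $\bar X=R+W+V$. Each set $\cT_\ell$ has at most $2T/\ell$ points.

\step1 \emph{Terms containing $R$.} We have $|\delta_\ell R_{s+\ell}|\le|\delta_\ell R_s|$ for $s\ge\ell$. Hence
\[
\cQ(R)\le\sum_kx_k^2\sum_{\ell\in\cD}(1-e^{-\lambda_k\ell})^2\sum_{i\ge1}e^{-2i\lambda_k\ell}\le\sum_kx_k^2\sum_{\ell\in\cD}(1-e^{-\lambda_k\ell})e^{-\lambda_k\ell}\le C|x|^2 .
\]
A term pairing $R$ with $W+V$, in either order, has mean at most $C(\ell/s)\rho(\ell)^{1/\alpha}$. Since $\sum_s\ell/s\le C\ell^{-1/2}$, these terms contribute at most $CM$ by \eqref{sum}.

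\step2 \emph{The other terms containing $V$.} Fix $\nu\in(1/\alpha,1)$, so that $\wn{\delta_\ell V_s}\le C\ell^\nu$. By Lemma \ref{basic}(b), these terms contribute at most
\[
C\sum_{\ell\in\cD}\big[\ell^{\nu(\alpha-1)-1}\rho(\ell)^{1/\alpha}+\ell^{\nu-1}\rho(\ell)^{1-1/\alpha}\big].
\]
Since $1-\nu(\alpha-1)<1/\alpha$ and $1-\nu<1-1/\alpha$, this is at most $CM$ by \eqref{sum}.

\step3 \emph{The term containing only $W$.} Put $a=\delta_\ell W_s$. Write $\delta_\ell W_{s+\ell}=a'+a''$, where $a'=(e^{\ell A}-I)W_s$ and $a''$ is independent of $a$. For $j\ge0$, let $\pi_j$ be the projection onto the modes with $2^{-j-1}<1\wedge\lambda_k\ell\le2^{-j}$. Let $\rho_j$ be the sum of $\beta_k^\alpha(\ell\wedge\lambda_k^{-1})$ over these modes. Lemma \ref{basic}(a) gives
\[
\wn{a''}^\alpha\le C\rho(\ell),\qquad\wn{\pi_ja}^\alpha\le C\rho_j,\qquad\wn{\pi_ja'}^\alpha\le C2^{-j(\alpha-1)}\rho_j .
\]
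Moreover,
\[
Q(a,a'+a'')\le|a||a''|+\sum_j|a-\pi_ja|\,|\pi_ja'|+\sum_jQ(\pi_ja,\pi_ja').
\]
The two factors of each product are independent. We apply Lemma \ref{basic}(b) to the last sum. With $\vartheta=(\alpha-1)^2/\alpha$, this gives
\[
\EE Q(\delta_\ell W_s,\delta_\ell W_{s+\ell})\le C\rho(\ell)^{2/\alpha}+C\sum_k\beta_k^\alpha(\ell\wedge\lambda_k^{-1})(1\wedge\lambda_k\ell)^\vartheta .
\]
Multiply by $2T/\ell$ and sum over $\ell\in\cD$. The first term gives at most $CM$ by \eqref{sum}, because $2/\alpha>1$. The second gives at most
\[
C\sum_k\beta_k^\alpha\sum_{\ell\in\cD}\big((\lambda_k\ell)^\vartheta\wedge(\lambda_k\ell)^{-1}\big)\le C\sum_k\beta_k^\alpha\big(1\wedge(\lambda_kh)^{-1}\big)\le CM .\qedhere
\]
\end{proof}

\begin{lemma}\label{Qtail}
With $N=\log(eT/h)$,
\[
N\sum_{\ell\in\cD}\wn{\max_{s\in\cT_\ell}|\delta_\ell\bar X_s|}+\wn{\sum_{s\in\cT_h}\psi(\delta_h\bar X_s)}+\wn{\cQ(\bar X)}\le C(M+h^{-1/2}).
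\]
\end{lemma}

\begin{proof}
The set $\cD$ has at most $CN$ elements. By Young's inequality, $N^qM^{1/\alpha}\le C_q(M+h^{-1/2})$ for every $q>0$. By \eqref{L1},
\begin{equation}\label{L3}
\sum_{s\in\cT_\ell}\wn{\delta_\ell\bar X_s}^\alpha\le C\rho(\ell)/\ell\le CM .
\end{equation}
This bounds the first term by $CN^2M^{1/\alpha}$.

For the other two terms we use a concentration bound. Let $\Phi$ be a real function of $(\delta_\ell\bar X_s)_{s\in\cT_\ell}$ that is $1$-Lipschitz in each argument. We claim that
\begin{equation}\label{conc}
\wn{\Phi-\EE\Phi}\le CNM^{1/\alpha}.
\end{equation}
By \eqref{L1}, replacing $\bar X$ by $W$ changes $\Phi$ by at most $CN$ in the norm $\wn\cdot$. Write $r_i=\tau+i\ell$. Then $W_{r_i}=\sum_{j\le i}e^{(i-j)\ell A}\zeta_j$, where the variables $\zeta_j=\int_{r_{j-1}\vee0}^{r_j}e^{(r_j-r)A}dL_r$ are independent and $\wn{\zeta_j}^\alpha\le C\rho(\ell)$.

By \eqref{sg}, setting $\zeta_j$ to zero changes $\Phi$ by at most $(1+\sum_{1\le i\le T/\ell}1/i)|\zeta_j|\le CN|\zeta_j|$. So the martingale differences obtained by revealing the $\zeta_j$ in order are bounded by $CN(|\zeta_j|+\EE|\zeta_j|)$. Lemma \ref{basic}(c) now gives \eqref{conc}.

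The sum $\sum_{s\in\cT_h}\psi(\delta_h\bar X_s)$ has mean at most $CM$, by Lemma \ref{basic}(b) and \eqref{L3}. Together with \eqref{conc}, this bounds the second term.

For the third, put $a_0=N^{1/(\alpha-1)}\ge1$ and
\[
\tilde Q(u,v)=(|u|\wedge a_0)(|v|\wedge1)+(|u|-a_0)^+ .
\]
Then $Q\le\tilde Q\le Q+(|u|-a_0)^+$, and $\tilde Q$ is $a_0$-Lipschitz in each argument. Define $\tilde\cQ$ as $\cQ(\bar X)$ with $\tilde Q$ in place of $Q$. Since $\EE(|U|-a_0)^+\le CN^{-1}\wn U^\alpha$, Lemma \ref{Qmean} and \eqref{L3} give $\EE\tilde\cQ\le CM$. Applying \eqref{conc} at each scale $\ell$ yields
\[
\wn{\cQ(\bar X)}\le\wn{\tilde\cQ}\le CM+Ca_0N^2M^{1/\alpha}\le C(M+h^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
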